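\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Flow angles of steady Euler flows]{A short proof of the classification of two-dimensional steady Euler flows by their flow angles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gui, Xie and Xu proved that, under a mild growth condition, a non-shear steady Euler flow in the plane takes every direction, and that in a half-plane or a strip its directions fill either the circle or a closed semicircle. We give a short proof of both theorems. It rests on one test function, which vanishes near the stagnation points and on the walls and yields a maximum principle for the flow angle. No boundary integrals or lower bounds for the total curvature are needed. The proof applies to all continuous $H^1_{loc}$ velocities, so it also removes the $W^{2,1}_{loc}$, $C^1$ and boundary boundedness hypotheses of the original statements. Flows of semicircle type are exhibited by an explicit formula.
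\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the steady incompressible Euler system
\begin{equation}\label{Euler}
\bv\cdot\nabla\bv+\nabla P=0,\qquad \Div\bv=0\qquad\text{in }\Omega,
\end{equation}
for a velocity $\bv=(v_1,v_2)$ and a pressure $P$. The domain $\Omega$ is the plane $\R^2$, the half-plane $\R^2_+=\R\times(0,\infty)$, or the strip $\Omega_\infty=\R\times(-1,1)$. In the last two cases the flow is tangent to the walls:
\begin{equation}\label{slip}
v_2=0\quad\text{on }\partial\Omega.
\end{equation}
The simplest solutions are the shear flows $\bv=V(x\cdot\be^\perp)\be$, where $\be$ is a unit vector and $\be^\perp=(-e_2,e_1)$. When there are walls, these have the form $(v_1(x_2),0)$.

Hamel and Nadirashvili \cite{HN,HN2} showed that in these domains a bounded $C^2$ flow with $\inf|\bv|>0$ is a shear flow. Gui, Xie and Xu \cite{GXX} allowed arbitrary stagnation sets and classified flows by the directions that the velocity takes. Their method, based on the total curvature of the flow, has since been developed in \cite{GXX2,GLXX,GWXY}, and the flows whose directions fill a semicircle were studied further in \cite{GRXX}. In particular, Gui, Li, Xie and Xu \cite{GLXX} used the pressure to give a short proof of the Hamel--Nadirashvili theorems for $H^1_{loc}$ flows. That proof requires the absence of stagnation points, and we know of no proof of the classification other than the one in \cite{GXX}.

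The purpose of this note is to give a much shorter one. Apart from basic calculus in Sobolev spaces, it uses no outside result.

\subsection{Main theorems}
For $E\subset\Ob$, the set of flow angles in $E$ is
\[
\Theta(\bv;E)=\left\{\frac{\bv(x)}{|\bv(x)|}:\ x\in E,\ \bv(x)\neq0\right\}\subset S^1 .
\]
We write $\bi=(1,0)$ and $S^1_\pm=\{\be\in S^1:\pm e_2\ge0\}$, and $B_R$ is the disk of radius $R$ about the origin. The space $H^1_{loc}(\Ob)$ consists of the functions that lie in $H^1(\Omega\cap B_R)$ for every $R$. The system \eqref{Euler} is understood in the sense of distributions. In all three domains we use the same growth condition: for some $C>0$,
\begin{equation}\label{growth}
\int_{\Omega\cap B_R}|\bv|^2\,dx\le CR^2\log R\quad\text{for all large }R.
\end{equation}

\begin{theorem}\label{thm plane}
Let $\bv\in H^1_{loc}(\R^2)\cap C(\R^2)$ satisfy \eqref{Euler} and \eqref{growth}. Then either $\bv$ is a shear flow or $\Theta(\bv;\R^2)=S^1$.
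\end{theorem}

\begin{theorem}\label{thm walls}
Let $\Omega=\R^2_+$ or $\Omega=\Omega_\infty$, and let $\bv\in H^1_{loc}(\Ob)\cap C(\Ob)$ satisfy \eqref{Euler}, \eqref{slip} and \eqref{growth}.

{\rm(i)} If $\Theta(\bv;\Ob)$ omits $\bi$ or $-\bi$, then $\bv$ is a shear flow.

{\rm(ii)} Exactly one of the following occurs:
\begin{enumerate}
\item[(a)] $v_2\equiv0$, and $\bv$ is a shear flow;
\item[(b)] $v_2$ takes both signs, and $\Theta(\bv;\Ob)=S^1$;
\item[(c)] $v_2\not\equiv0$ does not change sign, and $\Theta(\bv;\Ob)$ is $S^1_+$ or $S^1_-$.
\end{enumerate}

{\rm(iii)} If $\bv$ is periodic in $x_1$ and is not a shear flow, then $\Theta(\bv;\Omega)=S^1$.
\end{theorem}

\begin{remark}
These statements contain every part of \cite[Theorems 1.1 and 1.2]{GXX}. The growth allowed there is $\sup_{\Omega\cap B_R}|\bv|\le C\sqrt{\log R}$ in the plane and the half-plane, and $\sup_{|x_1|\le R}|\bv|\le C\sqrt R$ in the strip. Each of these implies \eqref{growth}. For continuous $H^1_{loc}$ flows, \cite{GXX} obtains rigidity when a whole arc of directions is omitted, the arc being centered at $\bi$ or $-\bi$ if there are walls. Here one direction suffices. The remaining parts are proved in \cite{GXX} under further hypotheses: $\bv\in W^{2,1}_{loc}$ in all of them, $\bv\in C^1(\Ob)$ if there are walls, and $v_1\in L^\infty(\partial\Omega)$ for (ii). None of these is needed here.
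\end{remark}

Following \cite{GXX}, we say that a flow in case (c) is of Type III. The third main theorem of \cite{GXX} states that such flows exist. It was obtained there from the saddle solution of the Allen--Cahn equation and from sub- and supersolutions. We verify it by a direct computation.

\begin{theorem}\label{thm existence}
In each of $\R^2_+$ and $\Omega_\infty$ there is a bounded solution $\bv\in C^\infty(\Ob)$ of \eqref{Euler} and \eqref{slip} with $\Theta(\bv;\Ob)=S^1_+$.
\end{theorem}

\subsection{A consequence}
Let $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$. If $\Delta u\,\nabla u=\nabla F(u)$, then
\begin{equation}\label{stream}
\bv=\nabla^\perp u,\qquad P=F(u)-\tfrac12|\nabla u|^2
\end{equation}
solve \eqref{Euler}, because $\bv\cdot\nabla\bv=\frac12\nabla|\nabla u|^2-\Delta u\,\nabla u$. So Theorem~\ref{thm plane} gives the Liouville theorem of \cite{GXX} for semilinear equations without its $W^{3,1}_{loc}$ hypothesis.

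\begin{coro}
Let $F$ be locally Lipschitz, and let $u\in H^2_{loc}(\R^2)\cap C^1(\R^2)$ satisfy $\Delta u\,\nabla u=\nabla F(u)$ a.e. Assume that $\int_{B_R}|\nabla u|^2\,dx\le CR^2\log R$ for large $R$. If $\nabla u$ omits one direction, then $u$ is one-dimensional.
\end{coro}

\subsection{Key ideas of the proofs}
We start, as \cite{GXX} does, from the observation that a flow which omits a direction has a bounded continuous angle $\theta$ off its stagnation set, and that there
\begin{equation}\label{angle equation}
\Div(|\bv|^2\nabla\theta)=0 .
\end{equation}
Energy arguments for equations of this form come from the study of De Giorgi's conjecture \cite{BCN,GG,AC}. The angle itself was used by Farina \cite{Farina} and, for Euler flows, in \cite{HN2}. The two difficulties are the stagnation set and the walls.

In \cite{GXX} the first is handled by passing to the angle of $\bv+\varepsilon\be$. This adds a source $\varepsilon\Delta(\bv\cdot\be^\perp)$ to \eqref{angle equation}, which is controlled either by second derivatives or by an omitted arc. The second difficulty accounts for most of that proof. One derives energy identities with boundary terms, proves that the total curvature $\int|\bv|^2|\nabla\theta|^2$ is finite, bounds it sharply from below by means of harmonic extensions of functions on $S^1$, and studies the case of equality.

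We leave \eqref{angle equation} unperturbed and test it with
\[
\Big(\phi-\frac{\varepsilon}{|\bv|}\Big)_+^2\,\big[(\theta-b)_+-(a-\theta)_+\big],
\]
where $\phi$ is a cutoff at infinity and $[a,b]$ contains the values of $\theta$ on the walls. The first factor vanishes near the stagnation set, at a cost that tends to zero with $\varepsilon$. The second vanishes on the walls, so there is no boundary term. It follows that wherever $\theta\notin[a,b]$, the streamlines are complete straight lines. In the plane such lines cannot cross each other, and in a half-plane or a strip they cannot cross a wall. This is the whole classification. The semicircle appears because the two wall directions $\pm\bi$ are an angle $\pi$ apart.

The separate devices are not new. Truncation is the usual proof of the weak maximum principle, and it is applied to the pressure in \cite{GLXX}. The first factor expresses the known principle that the zero set of $\rho$ has no capacity for the weight $\rho^2$; see for instance \cite{TTV}. The growth $R^2\log R$ appears in Moschini's Liouville theorem \cite{Moschini}; see also \cite{Villegas}. The straight line argument is a local version of \cite[Lemma 2.2]{GXX}, and a global version for much rougher fields is due to Tione \cite{Tione}. Our contribution is to combine them so that the analysis of the total curvature is no longer needed. We do not recover the sharp lower bound or the equidistribution of the total curvature, which are separate results of \cite{GXX}.

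Section~\ref{sec prelim} contains three elementary lemmas. Section~\ref{sec plane} contains the energy estimate and the proof of Theorem~\ref{thm plane}. Theorems~\ref{thm walls} and~\ref{thm existence} are proved in Sections~\ref{sec walls} and~\ref{sec existence}.

\section{Preliminaries}\label{sec prelim}

In Sections~\ref{sec prelim}--\ref{sec walls}, $\Omega$ is one of the three domains, and $\bv\in H^1_{loc}(\Ob)\cap C(\Ob)$ satisfies \eqref{Euler} and \eqref{growth}, as well as \eqref{slip} if there are walls. For integers $n\ge2$, define the Lipschitz function
\[
\phi_n(x)=\begin{cases}
1,& |x|\le e^n,\\[1mm]
2-\dfrac{\log\log|x|}{\log n},& e^n<|x|<e^{n^2},\\[2mm]
0,& |x|\ge e^{n^2}.
\end{cases}
\]

\begin{lemma}\label{lemma cutoff}
As $n\to\infty$, $\int_\Omega|\bv|^2|\nabla\phi_n|^2\,dx\to0$.
\end{lemma}
\begin{proof}
On the shell $e^k<|x|<e^{k+1}$, where $n\le k<n^2$, we have $|\nabla\phi_n|\le(ke^k\log n)^{-1}$. By \eqref{growth}, for large $n$ the integral is therefore at most
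\[
\frac{Ce^2}{(\log n)^2}\sum_{k=n}^{n^2-1}\frac{k+1}{k^2}=O\Big(\frac1{\log n}\Big).\qedhere
\]
\end{proof}

The next lemma is the only place where the momentum equation is used.

\begin{lemma}\label{lemma div}
Let $\bJ=v_1\nabla v_2-v_2\nabla v_1$. If $\zeta\in H^1(\Omega)\cap C(\Ob)$ has bounded support and vanishes on $\partial\Omega$, then $\int_\Omega\bJ\cdot\nabla\zeta\,dx=0$.
\end{lemma}
\begin{proof}
By \eqref{Euler}, $\nabla^\perp P=(\bv\cdot\nabla v_2,\,-\bv\cdot\nabla v_1)$. This equals $\bJ$ because $\partial_{x_1}v_1=-\partial_{x_2}v_2$. Hence $\Div\bJ=0$ in distributions. For large $R$ we have $\bJ\in L^2(\Omega\cap B_R)$ and $\zeta\in H^1_0(\Omega\cap B_R)$, so the claim follows by density.
\end{proof}

\begin{lemma}\label{lemma lines}
Let $A\subset\R^2\setminus\{0\}$ be open and $U=\{x\in\Ob:\bv(x)\in A\}$. Suppose that $U\subset\Omega$ and that $\bv/|\bv|$ is locally constant in $U$. Then for each $x\in U$ the line $x+\R\bv(x)$ lies in $\Omega$, and $\bv$ is constant on it.
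\end{lemma}
\begin{proof}
Let $\ell$ be this line and $\be=\bv(x)/|\bv(x)|$. The set $L=\{y\in\ell\cap\Ob:\bv(y)=\bv(x)\}$ is closed, and $x\in L\subset U$. In a small disk around any $y\in L$ we have $\bv=|\bv|\be$, so $\be\cdot\nabla|\bv|=\Div\bv=0$. Being continuous, $\bv$ is then constant on the diameter parallel to $\be$. Thus $L$ is also open in $\ell$, and $L=\ell$.
\end{proof}

\section{Steady flows in the whole plane}\label{sec plane}

We prove the main estimate for all three domains at once. Let
\[
D=\{x\in\Ob:\bv(x)\ne0\},
\]
and suppose that $(\cos\alpha,\sin\alpha)\notin\Theta(\bv;\Ob)$. Define $\theta:D\to(\alpha,\alpha+2\pi)$ by $\bv=|\bv|(\cos\theta,\sin\theta)$. This branch of the argument is smooth on the plane slit along the omitted ray, and $\bv$ is continuous. So $\theta$ is continuous on $D$ and, by the chain rule, of class $H^1$ near each point of $D$, with
\begin{equation}\label{J theta}
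|\bv|^2\nabla\theta=\bJ,\qquad |\bv||\nabla\theta|\le|\nabla\bv|\qquad\text{a.e. in }D.
\end{equation}

\begin{pro}\label{pro key}
Let $a\le b$ be real numbers such that $U=\{x\in D:\theta(x)\notin[a,b]\}$ does not meet $\partial\Omega$. Then for each $x\in U$ the line $x+\R\bv(x)$ lies in $\Omega$, and $\bv$ is constant on it.
\end{pro}
\begin{proof}
The set $U$ is the preimage under $\bv$ of an open subset of $\R^2\setminus\{0\}$. By Lemma~\ref{lemma lines}, it suffices to show that $\nabla\theta=0$ a.e. in $U$.

On $D$, put
\[
w=(\theta-b)_+-(a-\theta)_+,\qquad \eta=\Big(\phi_n-\frac{\varepsilon}{|\bv|}\Big)_+\quad(\varepsilon>0).
\]
Then $|w|\le M$ for some constant $M$, $w=0$ outside $U$, and $\nabla w=\mathbf 1_U\nabla\theta$ a.e. Since $\phi_n\le1$, the function $\eta$ vanishes outside the compact subset $\supp\phi_n\cap\{|\bv|\ge\varepsilon\}$ of $D$. Hence $\zeta=\eta^2w$, extended by zero, lies in $H^1(\Omega)\cap C(\Ob)$, has bounded support, and vanishes on $\partial\Omega$. Lemma~\ref{lemma div} and \eqref{J theta} give
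\[
\int_U\eta^2|\bv|^2|\nabla\theta|^2\,dx=-2\int_U\eta w|\bv|^2\nabla\theta\cdot\nabla\eta\,dx .
\]
The left side is finite by \eqref{J theta}. So the Cauchy--Schwarz inequality yields
\begin{equation}\label{caccioppoli}
\big\|\eta|\bv|\nabla\theta\big\|_{L^2(U)}\le2M\big\||\bv|\nabla\eta\big\|_{L^2(U)} .
\end{equation}

Where $\eta>0$ we have $\varepsilon/|\bv|<\phi_n$ and $\nabla\eta=\nabla\phi_n+\varepsilon|\bv|^{-2}\nabla|\bv|$. Elsewhere $\nabla\eta=0$ a.e. Therefore
\[
|\bv||\nabla\eta|\le|\bv||\nabla\phi_n|+\min\Big\{\phi_n,\frac{\varepsilon}{|\bv|}\Big\}|\nabla\bv|\qquad\text{a.e. in }U.
\]
As $\varepsilon\to0$, the last term tends to zero pointwise in $U$ and is dominated by $\phi_n|\nabla\bv|\in L^2(\Omega)$, while $\eta$ increases to $\phi_n$. Thus \eqref{caccioppoli} gives
\[
\big\|\phi_n|\bv|\nabla\theta\big\|_{L^2(U)}\le2M\big\||\bv|\nabla\phi_n\big\|_{L^2(\Omega)} .
\]
Now let $n\to\infty$. Since $\phi_n=1$ on $B_{e^n}$, Lemma~\ref{lemma cutoff} shows that $\nabla\theta=0$ a.e. in $U$.
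\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm plane}]
Suppose that some direction $(\cos\alpha,\sin\alpha)$ is omitted. Apply Proposition~\ref{pro key} with $a=b=\alpha$, so that $U=D$. If $\bv(x)$ and $\bv(y)$ were linearly independent, the lines $x+\R\bv(x)$ and $y+\R\bv(y)$ would meet at a point where $\bv$ equals both $\bv(x)$ and $\bv(y)$. This is impossible. Hence $\bv=V\be$ for a fixed unit vector $\be$ and a continuous function $V$. Since $\be\cdot\nabla V=\Div\bv=0$, it is a shear flow.
\end{proof}

\section{Flows in the half-plane or in a strip}\label{sec walls}

Let $\Omega=\R^2_+$ or $\Omega=\Omega_\infty$.

\begin{pro}\label{pro semicircle}
If $v_2>0$ at some point, then $S^1_+\subset\Theta(\bv;\Ob)$. If $v_2<0$ at some point, then $S^1_-\subset\Theta(\bv;\Ob)$.
\end{pro}
\begin{proof}
Suppose that $(\cos\alpha,\sin\alpha)$ is omitted for some $\alpha\in[0,\pi]$. Then $0<\theta<3\pi$ on $D$, and so
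\[
U:=\{x\in D:\theta(x)\notin[\pi,2\pi]\}=\{v_2>0\}.
\]
By \eqref{slip}, $U$ does not meet $\partial\Omega$. By Proposition~\ref{pro key}, each point of $U$ lies on a non-horizontal line contained in $\Omega$. There is no such line, so $U$ is empty. This proves the first assertion. The second follows by applying the first to the solution $-\bv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm walls}]
If $v_2\equiv0$, then $\partial_{x_1}v_1=0$ and $\bv$ is a shear flow. Otherwise, by Proposition~\ref{pro semicircle}, $\Theta(\bv;\Ob)$ equals $S^1_+$ if $v_2\ge0$, equals $S^1_-$ if $v_2\le0$, and equals $S^1$ if $v_2$ takes both signs. This proves (ii). It also proves (i), since each of these three sets contains $\bi$ and $-\bi$.

For (iii), let $\bv$ have period $T$ in $x_1$. Since $\bv$ is continuous and divergence free, $\bv=\nabla^\perp u$ for some $u\in C^1(\Ob)$. By \eqref{slip}, $u$ is constant on each wall. The function $u(x_1+T,x_2)-u(x_1,x_2)$ has zero gradient and vanishes on a wall, so $u$ is periodic too. As $\bv$ is not a shear flow, $v_2=\partial_{x_1}u$ is not identically zero, and hence takes both signs. By (ii), $\Theta(\bv;\Ob)=S^1$.

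It remains to show that a direction taken on a wall is also taken in $\Omega$. After a translation, a reflection in $x_2$ and a change of the sign of $\bv$, if necessary, we may assume that the wall is $\{x_2=0\}$, that $\Omega$ lies above it, and that the direction is $-\bi$. Thus $v_1(p,0)<0$ for some $p$. Normalize $u=0$ on this wall. By periodicity $\bv$ is uniformly continuous near the wall, so as $t\to0^+$,
\[
\frac{u(x_1,t)}{t}=-\frac1t\int_0^tv_1(x_1,s)\,ds=-v_1(x_1,t)+o(1)\quad\text{uniformly in }x_1 .
\]
Let $p_t$ be a maximum point of the periodic function $u(\cdot,t)$. Then $v_2(p_t,t)=0$, and $u(p_t,t)\ge u(p,t)$ gives
\[
v_1(p_t,t)\le v_1(p,t)+o(1)<0
\]
for small $t>0$. So $\bv$ has direction $-\bi$ at the interior point $(p_t,t)$.
\end{proof}

\section{Existence of Type III flows}\label{sec existence}

We use the classical separation of variables for the sine-Gordon equation; see \cite{Lamb}. In the half-plane it gives the well-known saddle solution (see \cite{LW}). We claim no novelty for these formulas.

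\begin{proof}[Proof of Theorem~\ref{thm existence}]
Let $f=\tanh x_1$, so that $f''=2f^3-2f$ and $(f')^2=f^4-2f^2+1$. Let $g=g(x_2)$ solve
\[
g''=2g^3-\lambda g,\qquad g(0)=0,\quad g'(0)=1,
\]
so that $(g')^2=g^4-\lambda g^2+1$. Put $h=fg$ and $\mu=\lambda+2$. Then
\[
\Delta h=h(2f^2+2g^2-\mu),\qquad |\nabla h|^2=(f^2+g^2)(1+h^2)-\mu h^2 .
\]
Hence $u=\arctan h$ satisfies
\[
\Delta u=\frac{(1+h^2)\Delta h-2h|\nabla h|^2}{(1+h^2)^2}=-\mu\,\frac{h(1-h^2)}{(1+h^2)^2}=-\frac{\mu}{4}\sin4u .
\]
By \eqref{stream}, $\bv=\nabla^\perp u$ is a smooth solution of \eqref{Euler}. It is bounded wherever $g$ is bounded, and its vertical component $v_2=f'g/(1+h^2)$ has the sign of $g$.

For the half-plane take $\lambda=2$, so that $g=\tanh x_2$. For the strip take $\lambda=\frac52$, so that $(g')^2=(\frac12-g^2)(2-g^2)$. In this case $g$ increases from $0$ to the simple root $1/\sqrt2$ on a finite interval $[0,d]$. Since $g'(d)=0$, uniqueness gives $g(2d-x_2)=g(x_2)$. Thus $g$ is positive on $(0,2d)$ and vanishes at both ends, and we replace $\bv$ by the solution $\bv(dx_1,d(x_2+1))$ in $\Omega_\infty$.

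In both cases $\bv$ is bounded and smooth in $\Ob$, with $v_2=0$ on $\partial\Omega$ and $v_2>0$ in $\Omega$. Proposition~\ref{pro semicircle} gives $\Theta(\bv;\Ob)=S^1_+$.
\end{proof}

\end{document}
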